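\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title{Certified proximal optimization of neural network quantum states:
ground-state search with a nearly optimal number of Monte Carlo samples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Proximal optimization lets variational Monte Carlo take many gradient steps on
one batch of samples, but a decrease of its clipped objective need not be a
decrease of the energy. We construct two objectives with finite-sample
guarantees. They apply to any finite family $\F$ of normalized states, such as
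autoregressive networks in finite precision, and to any lattice Hamiltonian,
with no bound on local energies or probability ratios. The first objective is,
with high probability, an upper bound on the true energy change for all network
parameters at once, so a batch can be reused indefinitely by any optimizer. The
second pools the batches of all epochs. Suppose that its inner loop is solved to
a given tolerance and that $\F$ contains a state with small energy error
$\varepsilon$. From a trial state with ground-state overlap $\gamma$, the method
then reaches error $2\varepsilon$ with
$\widetilde O(\gamma^{-4}W^2\ln|\F|/(\Delta\varepsilon))$ samples in total,
where $W$ is the spectral width and $\Delta$ the gap. For constant $\gamma$, no
algorithm that reads the Hamiltonian row by row can improve this worst-case
count by more than a factor of order $\ln^2(W/\varepsilon)$. All results are
analytical.
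\end{abstract}

\maketitle

\section{Introduction}

A many-body wave function has exponentially many amplitudes, so a classical
calculation must both compress it and optimize it from a small sample of
configurations. Neural network quantum states (NQS)~\cite{carleo} supply the
compression, and variational Monte Carlo (VMC) supplies the optimization, often
with stochastic reconfiguration (SR)~\cite{sorella} as a stabilizer. How far a
finite sample can be trusted is therefore a basic question about the method.

Ordinary VMC spends a new batch on every gradient step. Yang
\textit{et al.}~\cite{yang} added an inner loop that reweights the old batch,
called importance sampling gradient optimization (ISGO). Chen and
Xue~\cite{chenxue} stabilized this loop with a clipped probability ratio, taken
from proximal policy optimization~\cite{ppo}, and a phase penalty. The evidence
for their method, VMC-PO, is numerical.

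The closest theoretical work is the proximal wavefunction optimization of Duque
\textit{et al.}~\cite{duque}, designed for autoregressive
NQS~\cite{sharir,hibat}. Their Theorem 4.2 bounds the energy change by a linear
term plus an infidelity penalty, and their Corollary 4.3 turns this into a
certificate for the clipped objective. Both statements concern exact
expectation values. The certificate also assumes common support, bounded local
energies, and trust-region constraints on every configuration. As those authors
note, the algorithm does not enforce the last condition.

Finite-sample analyses of VMC prove convergence to stationary points of the
parametrized energy, or to their vicinity. They use moment
assumptions~\cite{abrahamsen,wangliu}, which Grohs and Nobile weakened
considerably by clipping each sample~\cite{grohs}. The statistical problems
caused by nodes and by mismatched support can also be treated by changing the
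sampler~\cite{wan}. These results do not say how many samples are needed to
approach the ground state.

This work proves three results.
\begin{enumerate}
\item A clipped objective computed from one finite batch certifies the energy
change (Theorem~\ref{thm:cert}). It needs none of the three assumptions of the
certificate in Ref.~\cite{duque}, and no assumption on the optimizer.
\item A pooled objective reaches the ground state from any trial state of
nonzero overlap, given an accurate enough ansatz and a successful inner loop
(Theorem~\ref{thm:main}). The ansatz need not be convex, smooth or connected.
\item For constant overlap, the number of samples used is optimal up to
logarithms in the ansatz size, spectral width, gap and accuracy jointly
(Theorem~\ref{thm:lower}).
\end{enumerate}
To our knowledge these are the first nearly matching upper and lower sample
bounds for ground-state search with a general nonlinear ansatz.

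Several ingredients are borrowed. Our concentration argument follows
Catoni~\cite{catoni}. The pooled scheme is a Frank--Wolfe
iteration~\cite{fw,jones} on superpositions of networks, and exponential
averaging of old gradient estimates appears in stochastic versions of that
method~\cite{mokhtari}. Training an NQS through a sequence of fitting problems
was proposed by Kochkov and Clark~\cite{swo}. In reinforcement learning, clipped
objectives have been analyzed under a similar assumption on the inner
loop~\cite{huang}.

Section~\ref{sec:net} specifies the networks. Section~\ref{sec:opt} shows how
the earlier objectives can fail and derives the new ones. Section~\ref{sec:res}
proves the sample bounds and applies the results to the Ising and Heisenberg
models. Section~\ref{sec:disc} discusses their limits.

\section{Network architectures}\label{sec:net}

A state is a complex function of the configuration $s=(s_1,\dots,s_N)$, which
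ranges over a finite set. As in Ref.~\cite{chenxue}, we write
$\ln\Psi_{\bm\theta}=\mathcal A_{\bm\theta}+i\Phi_{\bm\theta}$ with an amplitude
network and a phase network. The phase network is arbitrary. For the amplitude
we have in mind the autoregressive form
\begin{equation}
\mathcal A_{\bm\theta}(s)=\frac12\sum_{i=1}^N
\ln p_{\bm\theta}(s_i\,|\,s_1,\dots,s_{i-1}),
\end{equation}
which can be realized with masked convolutions~\cite{sharir} or recurrent
networks~\cite{hibat}. Such a state is normalized, and its Born distribution
can be sampled exactly and independently.

The proofs use only the following structure. The states form a finite set $\F$
of unit vectors, each of which can be sampled. For Theorem~\ref{thm:main},
$\F$ must also be closed under multiplication by $e^{2\pi i/J}$ for a large
integer $J$, which costs one bias in the phase network. If $P$ parameters are
stored with $n_{\rm bit}$ bits each, then
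\begin{equation}
\ln|\F|\le P\,n_{\rm bit}\ln2+\ln J .
\end{equation}

The Hamiltonian is any Hermitian matrix, shifted so that $0\le H\le W$ for a
known $W$. Its entries may have arbitrary signs or phases. We write
$E(v)=\me{v}{H}{v}/\|v\|^2$. The two lowest eigenvalues, counted with
multiplicity, are $E_0\le E_1$, and $g$ is a normalized ground state. The
infidelity of a unit vector $\varphi$ is $1-|\ip{g}{\varphi}|^2$.

\section{Optimization approaches}\label{sec:opt}

Let $s^{(1)},\dots,s^{(M)}$ be drawn from $|\psi|^2$, and let $\varphi$ be a
candidate update. ISGO minimizes
\begin{equation}\label{eq:isgo}
\mathcal L^{\rm ISGO}(\varphi)=\frac{1}{\sum_m r(s^{(m)})}
\sum_m r(s^{(m)})\,\re\frac{(H\varphi)(s^{(m)})}{\varphi(s^{(m)})},
\qquad r=\frac{|\varphi|^2}{|\psi|^2}.
\end{equation}
VMC-PO agrees with Eq.~\eqref{eq:isgo} up to a constant when the phases are
unchanged and all sampled ratios lie in $[0.9,1.1]$.

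Both objectives miss probability that moves to unsampled configurations. Take
$H={\rm diag}(0,1,2)$ and nonnegative amplitudes, with Born probabilities
$(\frac12,\frac12,0)$ for $\psi$ and $(\frac12,\frac9{20},\frac1{20})$ for
$\varphi$. The sampled ratios are $1$ and $0.9$. On every batch containing the
first two configurations, both objectives decrease, while the energy rises from
$0.5$ to $0.55$. The same happens with high probability if the zero is replaced
by a number much smaller than $1/M$.

The example also explains why we require normalization. Without it, the third
amplitude of $\varphi$ could be made arbitrarily large without changing any
number seen on the batch.

Our estimators always divide by the amplitude of the state that produced the
sample. For any vector $f$ and $s\sim|\psi|^2$,
\begin{equation}\label{eq:moments}
\Ex\,\frac{f(s)}{\psi(s)}=\ip{\psi}{f},\qquad
\Ex\,\Big|\frac{f(s)}{\psi(s)}\Big|^2=\sum_{s:\,\psi(s)\ne0}|f(s)|^2\le\|f\|^2 .
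\end{equation}
Both relations hold even if $\psi$ has zeros. We let $H$ act on the increment
$\varphi-\psi$, so that the second moment vanishes with the step. Higher moments
are uncontrolled, and we handle them with
$\clip_b(x)=\max\{-b,\min\{x,b\}\}$.

\begin{lemma}\label{lem:clip}
Let $X_1,\dots,X_n$ be real random variables generated in sequence, and let
$\mu_i$ and $v_i<\infty$ be the mean and second moment of $X_i$ given the past.
Fix constants $a,b,\ell>0$ and $a_i\in[0,a]$. With probability at least
$1-2e^{-\ell}$,
\begin{equation}
\Big|\sum_i a_i\,[\clip_b(X_i)-\mu_i]\Big|\le\frac1b\sum_i a_iv_i+ab\ell .
\end{equation}
\end{lemma}

\begin{proof}
For all real $x$ we have $e^{\clip_1(x)}\le1+x+x^2$. This is standard for
$|x|\le1$. The right side exceeds $3$ for $x>1$ and exceeds $1$ for $x<-1$. For
$q\in[0,1]$, concavity of $y\mapsto y^q$ then gives
$e^{q\clip_1(x)}\le1+q(x+x^2)$. Put $x=X_i/b$ and $q=a_i/a$, and take
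conditional expectations. It follows that
\[
\exp\sum_{i\le k}\frac{a_i}{a}
\Big[\frac{\clip_b(X_i)-\mu_i}{b}-\frac{v_i}{b^2}\Big]
\]
is a supermartingale in $k$ that starts at $1$. Markov's inequality gives the
upper tail. Replacing $X_i$ by $-X_i$ gives the lower tail.
\end{proof}

We now derive the single-batch objective. Let $\delta=\varphi-\psi$ and fix a
clip radius $\rho\ge0$. Define the clipped increment
\begin{equation}
c(s)=\delta(s)\min\Big\{1,\frac{\rho|\psi(s)|}{|\delta(s)|}\Big\},
\end{equation}
with $c(s)=0$ where $\delta(s)=0$. This projects the complex ratio
$\varphi/\psi$ onto the disk of radius $\rho$ around $1$, and so treats
amplitude and phase together. Put $A=H-W\le0$. Both states are normalized, so
$E(\varphi)-E(\psi)=2\re\me{\psi}{A}{\delta}+\me{\delta}{A}{\delta}$. Expanding
$\me{\delta-c}{A}{\delta-c}$ gives the identity
\begin{equation}\label{eq:identity}
2\re\me{\psi}{A}{\delta}+\re\me{c}{A}{2\delta-c}
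=E(\varphi)-E(\psi)+\me{\delta-c}{(W-H)}{\delta-c}.
\end{equation}
The left side is thus an upper bound on the energy change for every $\varphi$.
It equals the energy change whenever no ratio is clipped.

At $\rho=0$ the left side is
$2\re\me{\psi}{(H-E(\psi))}{\varphi}+(W-E(\psi))\|\delta\|^2$. If $W$ is the top
eigenvalue and $\ip{\psi}{\varphi}\ge0$, this implies the infidelity bound of
Ref.~\cite{duque}. For $\rho>0$, only the part of the step outside the trust
region is penalized.

To estimate Eq.~\eqref{eq:identity}, choose any $\beta>0$, put
$\sigma=2[(1+\rho)W+\beta]$, and define
\begin{align}
X_\varphi(s)&=\re\frac{2[(A-\beta)\delta](s)
+[c(s)/\psi(s)]^*\,[A(2\delta-c)](s)}{\psi(s)},\\
\mathcal L^{\rm cert}(\varphi)&=\frac1M\sum_{m=1}^M
\clip_{\sigma^2/\beta}\big(X_\varphi(s^{(m)})\big)+\tau_M,
\qquad \tau_M=\frac{\sigma^2\ln(2|\F|/p)}{\beta M}.\label{eq:cert}
\end{align}
Here $p\in(0,1)$ is the allowed failure probability.

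\begin{theorem}\label{thm:cert}
With probability at least $1-p$ over one batch of $M$ independent samples from
$|\psi|^2$, every $\varphi\in\F$ satisfies
\begin{equation}
0\le\mathcal L^{\rm cert}(\varphi)-[E(\varphi)-E(\psi)]
\le W\|\delta-c\|^2+2\beta\|\delta\|^2+2\tau_M .
\end{equation}
\end{theorem}

\begin{proof}
The vector $c$ vanishes wherever $\psi$ does, and normalization gives
$-2\re\ip{\psi}{\delta}=\|\delta\|^2$. By Eq.~\eqref{eq:moments},
$\Ex X_\varphi$ is therefore the left side of Eq.~\eqref{eq:identity} plus
$\beta\|\delta\|^2$. Since $|c|\le\rho|\psi|$ and $|2\delta-c|\le2|\delta|$
pointwise,
\[
(\Ex X_\varphi^2)^{1/2}\le2(W+\beta)\|\delta\|+2\rho W\|\delta\|=\sigma\|\delta\|.
\]
Apply Lemma~\ref{lem:clip} with $a_i=a=1/M$ and $b=\sigma^2/\beta$, and take a
union bound over $\F$. The clipped mean is then within
$\beta\|\delta\|^2+\tau_M$ of $\Ex X_\varphi$ for all $\varphi$. The last term
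of Eq.~\eqref{eq:identity} lies in $[0,W\|\delta-c\|^2]$, which gives both
inequalities.
\end{proof}

The bound holds for all parameters at once, so the inner loop may use any
optimizer for any number of steps. If an update is accepted only when
$\mathcal L^{\rm cert}\le0$, the true energy never increases during $T$ epochs,
with probability at least $1-Tp$. The choice $\beta\propto M^{-1/2}$ makes the
certificate exact inside the trust region as $M\to\infty$.

Monotone descent can still stall, because $\F$ may contain no better state near
the current one. Our second objective lets the network jump anywhere in $\F$.
The object that moves slowly is instead a superposition of the networks
$\psi_0,\psi_1,\dots$ obtained so far,
\begin{equation}\label{eq:u}
u_t=\sum_{j=0}^tw_{tj}\psi_j,\qquad w_{t0}=(1-\alpha)^t,\qquad
w_{tj}=\alpha(1-\alpha)^{t-j}\quad(j\ge1).
\end{equation}
The weights sum to one, and $u_{t+1}=(1-\alpha)u_t+\alpha\psi_{t+1}$.

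Let $\Delta$ be a known lower bound on the gap, $\gamma$ a known lower bound on
$|\ip{g}{\psi_0}|$, and $\varepsilon$ the target accuracy. From here on we fix
\begin{equation}\label{eq:params}
\begin{gathered}
\beta=\frac{\gamma^2\Delta}{1000},\qquad \alpha=\frac\beta W,\qquad
\tau=\frac{\varepsilon}{20},\qquad
T=2\Big\lceil\frac{8\ln(W/\varepsilon)}{\alpha\gamma^2}\Big\rceil,\\
\ell=\ln\frac{4(|\F|+1)(T+1)}{p},\qquad
M=\Big\lceil\frac{320\,W\ell}{\varepsilon}\Big\rceil .
\end{gathered}
\end{equation}
Their roles are summarized in Appendix~\ref{app}. Each network $\psi_j$ produces
one batch $B_j$, with $|B_0|=\lceil M/\alpha\rceil$ and $|B_j|=M$ for $j\ge1$.
No batch is discarded. For $O\in\{H/W,1\}$ and $v\in\F\cup\{0\}$, define
\begin{align}
\widehat R^{O}_t(v)&=\sum_{j=0}^t\frac{w_{tj}}{|B_j|}\sum_{s\in B_j}
\clip_{4/\alpha}\Big(\re\frac{[O(v-\psi_j)](s)}{\psi_j(s)}\Big),\\
\mathcal L^{\rm pool}_{t,\lambda}(v)&=2W\widehat R^{H/W}_t(v)
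-2\lambda\widehat R^{1}_t(v).\label{eq:pool}
\end{align}
The first term of Eq.~\eqref{eq:pool} estimates a linearized energy change. The
second is a clipped average of $2\lambda[1-\sqrt r\cos(\Phi-\Phi_j)]$, where $r$
and $\Phi-\Phi_j$ are the probability ratio and phase change relative to
$\psi_j$. It merges the two constraints of VMC-PO into one proximal term. Its
coefficient $\lambda$ acts as a reference energy, which the algorithm places
inside the gap without knowing $E_0$.

With the current $t$ and $\lambda$ understood, put
\begin{equation}
\widehat G(\varphi)=\tfrac12\big[\mathcal L^{\rm pool}_{t,\lambda}(\varphi)
-\mathcal L^{\rm pool}_{t,\lambda}(0)\big],\qquad
\widehat Q=\sum_jw_{tj}\widehat G(\psi_j).
\end{equation}
The algorithm is as follows.
\begin{enumerate}
\item \emph{Initialization.} Draw $B_0$. Set $t=0$, $\lambda=0$ and
$\mathcal C=\{\varphi\in\F:1+\widehat R^1_0(\varphi)\ge0.8\gamma\}$.
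\item \emph{Warm-up.} While $\widehat Q>57\beta$ and $t<T/2$, do the following.
Let $\psi_{t+1}$ minimize $\mathcal L^{\rm pool}_{t,\lambda}$ over $\mathcal C$
to within $\tau$. Increase $\lambda$ by
$q=\alpha\max\{0,\,2\widehat G(\psi_{t+1})-\widehat Q-14\beta\}$. Draw
$B_{t+1}$ and increase $t$ by one.
\item \emph{Main stage.} Add $\Delta/2$ to $\lambda$ and keep it fixed. Repeat
$T/2$ times: let $\psi_{t+1}$ minimize $\mathcal L^{\rm pool}_{t,\lambda}$ over
$\F$ to within $\tau$, draw $B_{t+1}$, and increase $t$ by one.
\item \emph{Output.} Return the superposition $u_t$, and the network
$\psi_{\rm out}$ among $\psi_0,\dots,\psi_t$ with the largest $\widehat R^1_t$.
\end{enumerate}
One evaluation of either objective costs a fixed number of local-energy sums per
stored configuration. Gradients come from backpropagation, and no SR matrix is
formed. A configuration $s$ involves only row $s$ of $H$, however often it is
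reused.

\section{Analytical results}\label{sec:res}

\subsection{Convergence to the ground state}

\begin{theorem}\label{thm:main}
Let $0\le H\le W$ and $E_1-E_0\ge\Delta>0$. Let $\psi_0\in\F$ satisfy
$|\ip{g}{\psi_0}|\ge\gamma>0$. Let $0<\varepsilon\le\gamma^2\Delta/1000$ and
$J\ge10\sqrt{\Delta/\varepsilon}$, and suppose that some $\varphi_*\in\F$ has
$E(\varphi_*)\le E_0+\varepsilon$. If the inner loops reach the tolerance
$\tau$, then with probability at least $1-p$ the outputs satisfy
\begin{equation}
E(u_t)\le E_0+2\varepsilon,\qquad
1-|\ip{g}{\psi_{\rm out}}|^2\le\frac{25\,\varepsilon}{\Delta}.
\end{equation}
The total number of sampled configurations is at most
\begin{equation}\label{eq:count}
2MT=O\Big(\frac{W^2}{\gamma^4\Delta\,\varepsilon}\,
\ln\frac{|\F|T}{p}\,\ln\frac W\varepsilon\Big).
\end{equation}
\end{theorem}

\begin{proof}
The count follows from $|B_0|\le MT$. Note that $\varepsilon\le\beta$,
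$\tau\le\beta/20$ and $\Delta\le W$. Write $K=H-E_0\ge0$ and
$e(v)=\me{v}{K}{v}$. Within an epoch we write $u=u_t$, $w_j=w_{tj}$ and
$u'=u_{t+1}$. Put $D(v)=\sum_jw_j\|v-\psi_j\|^2$. For a unit vector $\varphi$,
\begin{equation}\label{eq:D}
D(\varphi)=2-2\re\ip{u}{\varphi}=\|\varphi-u\|^2+1-\|u\|^2\le4 .
\end{equation}

\emph{Step 1: sampling errors.} Fix $t\le T$, $O$ and $v$. If the run ends
before epoch $t$, imagine that it continues to sample from its last state. Each
$\psi_j$ is chosen before $B_j$ is drawn. By Eq.~\eqref{eq:moments}, an
unclipped summand from $B_j$ has conditional mean
$\re\me{\psi_j}{O}{v-\psi_j}$ and second moment at most $\|v-\psi_j\|^2$. Its
weight is deterministic and at most $\alpha/M$. Apply Lemma~\ref{lem:clip} with
$b=4/\alpha$ and take a union bound. With probability at least $1-p$, for all
$t$, $O$ and $v\in\F\cup\{0\}$,
\begin{equation}\label{eq:Rerr}
\Big|\widehat R^O_t(v)-\sum_jw_j\re\me{\psi_j}{O}{v-\psi_j}\Big|
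\le\frac\alpha4D(v)+\frac{4\ell}{M}\le\frac{\beta D(v)+\tau}{4W}.
\end{equation}
The rest of the proof is deterministic on this event. For every
$\lambda\in[0,W]$ it gives
\begin{equation}\label{eq:Lerr}
\big|\mathcal L^{\rm pool}_{t,\lambda}(v)-2\re\me{u}{(H-\lambda)}{v}
+C_{t,\lambda}\big|\le\beta D(v)+\tau ,
\end{equation}
where $C_{t,\lambda}=2\sum_jw_j[E(\psi_j)-\lambda]$ does not depend on $v$.
Define $G(\varphi)=\re\me{u}{(H-\lambda)}{\varphi}$ and
$Q=\me{u}{(H-\lambda)}{u}=\sum_jw_jG(\psi_j)$. Since $D(0)=1$,
\begin{equation}\label{eq:Gerr}
|\widehat G(\varphi)-G(\varphi)|\le3\beta\quad(\varphi\in\F),\qquad
|\widehat Q-Q|\le3\beta .
\end{equation}

\emph{Step 2: the set $\mathcal C$.} The infidelity of $\varphi_*$ is at most
$\varepsilon/\Delta$. Hence $\varphi_*$ lies within
$\sqrt{2\varepsilon/\Delta}\le0.05\gamma$ of a phase multiple of $g$, and
$|\ip{\psi_0}{\varphi_*}|\ge0.95\gamma$. After multiplying $\varphi_*$ by a
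$J$th root of unity, we have $\re\ip{\psi_0}{\varphi_*}\ge0.9\gamma$. By
Eq.~\eqref{eq:Rerr}, $1+\widehat R^1_0(\varphi)$ is within $0.05\gamma$ of
$\re\ip{\psi_0}{\varphi}$. So $\varphi_*\in\mathcal C$, and every
$\varphi\in\mathcal C$ has $\re\ip{\psi_0}{\varphi}\ge0.75\gamma$. Also
$\psi_0\in\mathcal C$. Throughout the warm-up, $u$ is therefore a convex
combination of members of $\mathcal C$, and
\begin{equation}\label{eq:norm}
\|u\|^2\ge\gamma^2/2 .
\end{equation}

\emph{Step 3: the warm-up.} Let $x=E(\varphi_*)-\lambda$. We show by induction
that $x\ge0$, so that $\lambda\in[0,W]$. This holds at $t=0$. When it holds, we
have $H-\lambda\ge x-\beta\ge-\beta$. Put $\varphi=\psi_{t+1}$ and
$\widehat d=2\widehat G(\varphi)-\widehat Q$. The tolerance of the inner loop
and Eq.~\eqref{eq:Gerr} give
\[
\widehat d\le2G(\varphi_*)-Q+9\beta+\tau
=x-\me{u-\varphi_*}{(H-\lambda)}{u-\varphi_*}+9\beta+\tau\le x+14\beta .
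\]
Thus $q\le\alpha x$, and the next value $x'=x-q$ is nonnegative.

Raising $\lambda$ can only lower $Q$. Using $u'=u+\alpha(\varphi-u)$ and
$\alpha W=\beta$, the next value of $Q$ obeys
\[
Q'\le(1-\alpha)Q+\alpha[2G(\varphi)-Q]+4\alpha^2W
\le(1-\alpha)Q+\alpha\widehat d+13\alpha\beta
\le(1-\alpha)Q+q+27\alpha\beta .
\]
The increment $q$ cancels in the sum $Q'+x'$:
\begin{equation}\label{eq:pot}
Q'+x'\le Q+x-\alpha(Q-27\beta).
\end{equation}
Moreover $Q\ge(x-\beta)\|u\|^2\ge x\gamma^2/2-\beta$ by Eq.~\eqref{eq:norm}, so
\begin{equation}\label{eq:x}
x\le2(Q+\beta)/\gamma^2 .
\end{equation}
While $\widehat Q>57\beta$ we have $Q>54\beta$, and hence
$Q+x\le4Q/\gamma^2$. Equation~\eqref{eq:pot} then gives
$Q'+x'\le(1-\alpha\gamma^2/8)(Q+x)$. Initially $Q+x\le2W$. If all $T/2$ epochs
are used, then $Q\le2\varepsilon\le2\beta$ at the end. Otherwise the loop ends
with $\widehat Q\le57\beta$. In both cases the warm-up ends with
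\begin{equation}\label{eq:end}
Q\le60\beta,\qquad 0\le x\le\Delta/8,\qquad
e(u)=Q+(\lambda-E_0)\|u\|^2\le61\beta .
\end{equation}

\emph{Step 4: one epoch of the main stage.} After $\Delta/2$ is added, put
$\kappa=\lambda-E_0=\Delta/2+e(\varphi_*)-x$, with $x$ as in
Eq.~\eqref{eq:end}. Let $\kappa_-=\kappa-2\beta$ and $\kappa_+=\kappa+\beta$.
Then
\[
\Delta/3\le\kappa_-<\kappa_+<\Delta ,
\]
and in particular $\lambda<E_1\le W$. We track the quantity
\begin{equation}
z=1-\|u\|^2+e(u)/\kappa_-\ \ge0 .
\end{equation}
By Eqs.~\eqref{eq:norm} and \eqref{eq:end}, the main stage starts with
$z\le1-\gamma^2/2+183\beta/\Delta\le1-\gamma^2/4$.

Suppose that $z\le1-\gamma^2/4$ at the current epoch, and let
$\varphi=\psi_{t+1}$. Expand $u'=u+\alpha(\varphi-u)$ and use Eq.~\eqref{eq:D}:
\begin{align*}
1-\|u'\|^2&\le(1-2\alpha)(1-\|u\|^2)+\alpha D(\varphi),\\
e(u')&\le(1-2\alpha)e(u)+2\alpha\re\me{u}{K}{\varphi}+\alpha^2WD(\varphi).
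\end{align*}
Since $\kappa_-+\alpha W=\kappa-\beta$, these combine to
\begin{equation}\label{eq:zstep}
\kappa_-z'\le(1-2\alpha)\kappa_-z
+\alpha\big[2\re\me{u}{K}{\varphi}+(\kappa-\beta)D(\varphi)\big].
\end{equation}
For unit vectors $v$ we have
$2\re\me{u}{(H-\lambda)}{v}=2\re\me{u}{K}{v}+\kappa D(v)-2\kappa$. The error
$\beta D(v)$ in Eq.~\eqref{eq:Lerr} therefore only shifts $\kappa$ by
$\pm\beta$. By that equation and the tolerance of the inner loop, the bracket in
Eq.~\eqref{eq:zstep} is at most
\begin{equation}\label{eq:compare}
2\re\me{u}{K}{v}+\kappa_+D(v)+3\tau
=2\kappa_++2\re\me{u}{(K-\kappa_+)}{v}+3\tau
\qquad\text{for every }v\in\F .
\end{equation}

We bound the matrix element by the reverse Cauchy--Schwarz inequality. The
Hermitian form of $K-\kappa_+$ is positive definite on the orthogonal complement
of $g$. It is negative on $u$ and on $\varphi_*$. Indeed, with
$\zeta=\varepsilon/\kappa_-\le0.003\gamma^2$,
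\[
-\me{u}{(K-\kappa_+)}{u}\ge\kappa_+(1-z),\qquad
-\me{\varphi_*}{(K-\kappa_+)}{\varphi_*}\ge\kappa_+(1-\zeta).
\]
If $u$ and $\varphi_*$ are linearly independent, their span contains a nonzero
vector orthogonal to $g$. Their $2\times2$ Gram matrix for this form is then
indefinite and has negative determinant. If they are dependent, the determinant
is zero. In both cases
\[
|\me{u}{(K-\kappa_+)}{\varphi_*}|\ge\kappa_+\sqrt{(1-z)(1-\zeta)} .
\]
Choose $v=e^{2\pi ik/J}\varphi_*\in\F$ so that the phase of
$\me{u}{(K-\kappa_+)}{v}$ is within $\pi/J$ of $\pi$. We have
$\cos^2(\pi/J)\ge1-\pi^2/J^2\ge1-0.1\zeta$ and $3\tau/\kappa_-=0.15\zeta$.
Equations~\eqref{eq:zstep} and \eqref{eq:compare} now give $z'\le f(z)$, where
\begin{equation}
f(z)=(1-2\alpha)z+2\alpha(1+\eta)\Big[1-\sqrt{(1-z)(1-1.1\zeta)}\Big]
+0.15\,\alpha\zeta,\qquad
\eta=\frac{3\beta}{\kappa_-}\le\frac{\gamma^2}{100}.
\end{equation}

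\emph{Step 5: contraction.} Let $2\zeta\le z\le1-\gamma^2/4$ and put
$y=\sqrt{1-z}\ge\gamma/2$. Then
\[
1-y\sqrt{1-1.1\zeta}=z-\frac{y\,(z-1.1\zeta)}{y+\sqrt{1-1.1\zeta}}
\le z-0.225\,yz .
\]
We also have $2\eta\le0.04y$. Finally $\zeta\le yz$: for $z\le3/4$ this follows
from $y\ge1/2$, and for $z>3/4$ from $yz\ge3\gamma/8$. Hence
\[
f(z)\le z-\alpha(0.45-0.04-0.15)\,yz\le(1-\alpha\gamma/8)\,z .
\]
The function $f$ is increasing on $[0,1]$, so $z\le2\zeta$ implies
$f(z)\le f(2\zeta)\le2\zeta$. In all cases
\begin{equation}
z'\le\max\{2\zeta,\ (1-\alpha\gamma/8)\,z\}.
\end{equation}
This preserves $z\le1-\gamma^2/4$. After $T/2$ epochs,
$z\le\max\{2\zeta,\varepsilon/W\}=2\zeta$.

\emph{Step 6: the outputs.} Since $\|u\|\le1$ and $z<1$,
\[
E(u)-E_0=\frac{e(u)}{\|u\|^2}=\kappa_-\Big[1-\frac{1-z}{\|u\|^2}\Big]
\le\kappa_-z\le2\varepsilon .
\]
Next, $\sum_jw_jD(\psi_j)=2(1-\|u\|^2)\le4\zeta\le12\varepsilon/\Delta$, so some
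$\psi_j$ has $D(\psi_j)\le12\varepsilon/\Delta$. By Eq.~\eqref{eq:Rerr},
$-2\widehat R^1_t$ is within $\alpha D/2+\tau/(2W)$ of $D$ on $\F$. The selected
network therefore satisfies
\[
D(\psi_{\rm out})\le\frac{(1+\alpha/2)\,12\varepsilon/\Delta+\tau/W}{1-\alpha/2}
\le12.1\,\frac{\varepsilon}{\Delta}.
\]
Its component orthogonal to $g$ has norm at most
$\|\psi_{\rm out}-u\|+\sqrt{e(u)/\Delta}
\le(\sqrt{12.1}+\sqrt2)\sqrt{\varepsilon/\Delta}\le5\sqrt{\varepsilon/\Delta}$.
\end{proof}

The proof asks less of the inner loop than global minimization. It only has to
match, within $\tau$, the best admissible phase rotation of $\varphi_*$. The
output superposition is also easy to sample. Since
$|u(s)|^2\le\sum_jw_j|\psi_j(s)|^2$, rejection sampling from this mixture
succeeds with probability $\|u\|^2\ge1-6\varepsilon/\Delta$.

\subsection{A matching lower bound}

VMC, ISGO, VMC-PO and SR all learn about $H$ by reading one row for each sampled
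configuration. We bound the number of rows needed by any algorithm with this
access. The algorithm may choose rows adaptively, knows $\F$ completely, and has
unlimited computing power. The hard instances adapt the analog search
Hamiltonian of Farhi and Gutmann~\cite{farhi}.

\begin{theorem}\label{thm:lower}
Let $0<\Delta\le W/4$ and $0<I\le1/1440$, and let $k$ be a power of two. There
is a set of at most $[W^2/(720\Delta^2I)]^k$ spin Hamiltonians with
$0\le H\le W$ and gap at least $\Delta$, whose ground states all have overlap at
least $1/2$ with the uniform state, such that the following holds. If a
randomized algorithm returns, for each of them, a state of infidelity at most
$I$ with probability at least $2/3$, then for one of them the expected number of
rows it reads is at least
\begin{equation}
\frac{k\,W^2}{7200\,\Delta^2I}.
\end{equation}
\end{theorem}

\begin{proof}
Put $d=2\Delta/W\le1/2$. Choose a power of two $m$ such that
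$\omega=1/(md^2)$ lies in $[180I,360I)$. Then $\omega\le1/4$ and
\[
16\le\frac{W^2}{1440\Delta^2I}<m\le\frac{W^2}{720\Delta^2I}.
\]
Divide $n=km$ configurations into $k$ blocks of size $m$. Let $S$ contain one
marked configuration from each block, let $\Pi_S$ project onto $S$, and let
$|+\rangle$ be the uniform state. Define
\[
H_S=\frac W2\,(2-Z_S),\qquad Z_S=|+\rangle\langle+|+(1-d)\,\Pi_S .
\]
There are $m^k$ such Hamiltonians, and $0\le H_S\le W$. Row $s$ reveals only
whether $s\in S$. The top eigenvalue of $Z_S$ is $1+y$ with $0\le y\le1$. The
next is at most $1-d$, by interlacing for a rank-one perturbation. So the gap of
$H_S$ is at least $\Delta$.

The eigenvalue equation shows that the ground state $g_S$ is proportional to $1$
outside $S$ and to $\Gamma=(1+y)/(y+d)$ on $S$, with
\[
\frac{y+1/m}{1+y}=\frac1{m(y+d)} .
\]
Thus $y\le2/(md)=2\omega d\le d/2$. It follows that $\Gamma\le1/d$ and
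$\Gamma-1=(1-d)/(y+d)\ge1/(3d)$. The squared norm before normalization is at
most $n(1+\omega)\le5n/4$, so $\ip{+}{g_S}\ge\sqrt{4/5}$. If $S$ and $S'$ differ
in $\nu$ blocks, then
\begin{equation}\label{eq:sep}
\|g_S-g_{S'}\|^2\ge\frac{2\nu(\Gamma-1)^2}{5n/4}\ge\frac{8\omega}{45}\,\frac\nu k .
\end{equation}
These vectors are positive, so minimizing over a global phase does not reduce
their distance.

A successful output is within phase-minimized distance $\sqrt{2I}$ of $g_S$. Let
$g_{S'}$ be the ground state nearest to the output in this metric. Then
$\|g_S-g_{S'}\|^2\le8I$, and Eq.~\eqref{eq:sep} gives
$\nu/k\le45I/\omega\le1/4$. For uniformly random $S$, the guess $S'$ is
therefore correct in at least $\frac23\cdot\frac34k=k/2$ blocks on average.

Now fix one block, the random seed, and the marks in all other blocks. Consider
the run in which every query in this block is answered ``unmarked'', and let $L$
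be the number of distinct rows of the block that it reads. The true run agrees
with this one until it hits the mark. The guess for the block is thus correct
with probability at most $(L+1)/m$. The expected number of rows read in the
block is at least $[L(L+1)/2+(m-L)L]/m\ge L/2$. Average and sum over the blocks.
If $N_{\rm row}$ is the expected total number of rows, we obtain
$k/2\le(2N_{\rm row}+k)/m$. Hence $N_{\rm row}\ge k(m-2)/4\ge km/5$, which
proves the claim.
\end{proof}

To compare the two theorems, take $\gamma=1/2$, $p=1/3$,
$\varepsilon\le\Delta/4000$ and $I=2\varepsilon/\Delta$. Let $\F$ consist of
$|+\rangle$ and the states $g_S$, multiplied by the $J$th roots of unity with
$J=\lceil10\sqrt{\Delta/\varepsilon}\,\rceil$. Then
$\ln|\F|=O(k\ln(W/\varepsilon))$, and Theorem~\ref{thm:main} applies. An energy
error of at most $2\varepsilon$ implies infidelity at most $I$. So on these
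instances the number of rows that is necessary and the number that the pooled
scheme uses are, respectively,
\begin{equation}
\Omega\Big(\frac{kW^2}{\Delta\varepsilon}\Big)\qquad\text{and}\qquad
O\Big(\frac{kW^2}{\Delta\varepsilon}\ln^2\frac W\varepsilon\Big).
\end{equation}

\subsection{Transverse field Ising and Heisenberg models}

A product state usually has exponentially small overlap with an interacting
ground state. A gapped path removes this obstacle. Let
$H(\xi)=(1-\xi)H(0)+\xi H(1)$ satisfy $0\le H(\xi)\le W$ and have gap at least
$\Delta$ for $0\le\xi\le1$. Suppose that $\F$ contains the ground state of
$H(0)$, a state of energy error at most $\Delta/4000$ for each $\xi$, and a
state of error at most $\varepsilon\le\Delta/4000$ for $\xi=1$.

Divide the path into $\lceil4W/\Delta\rceil$ equal steps. Each changes $H$ by at
most $\Delta/4$ in norm. The previous ground state then has energy error at most
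$\Delta/2$, so consecutive ground states have overlap at least $1/\sqrt2$. With
$\gamma=1/2$ and accuracy $\Delta/4000$, Theorem~\ref{thm:main} returns a
network of infidelity at most $1/160$. It lies within distance $0.12$ of the
current ground state, up to a phase. Its overlap with the next ground state thus
exceeds $1/2$, and it can serve as the next trial state. We divide $p$ among the
steps and run the last one at accuracy $\varepsilon$. Up to logarithms, the
total number of samples is
\begin{equation}\label{eq:path}
\widetilde O\Big[\Big(\frac{W^3}{\Delta^3}
+\frac{W^2}{\Delta\varepsilon}\Big)\ln|\F|\Big].
\end{equation}

Chen and Xue tested the periodic Ising chain at its critical points
$h=\pm\frac12$. There we take
$H(\xi)=N/2-\xi\sum_iS^z_iS^z_{i+1}+h\sum_iS^x_i$. The path starts from a
product ground state and allows $W=N$. By the exact
solution~\cite{pfeuty,damski}, the gap on the paramagnetic side $0\le\xi\le1$ is
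at least a constant times $1/N$. Under the stated assumptions on the ansatz and
the inner loop, $\widetilde O[(N^6+N^3/\varepsilon)\ln|\F|]$ samples therefore
suffice from a product state. The bound is the same for both signs of $h$,
although the ground state for $h>0$ has amplitudes of both signs.

Their second test was the square-lattice Heisenberg antiferromagnet. Each bond
$\bm S_i\cdot\bm S_j$ has eigenvalues $-3/4$ and $1/4$, so after a shift $W$ can
be taken to be the number of bonds. This is $72$ on the periodic $6\times6$
lattice. Theorem~\ref{thm:cert} needs no further input, in particular neither
the gap nor the Marshall sign rule. It applies equally when frustrating bonds
are added.

\section{Discussion and outlook}\label{sec:disc}

Clipping the complex amplitude ratio gives a surrogate that equals the energy
change inside the trust region and bounds it from above outside. Its clipped
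estimate remains an upper bound under unlimited reuse of a finite batch. Pooling
all batches, with the proximal coefficient placed inside the gap, leads to the
ground state with a nearly optimal number of samples.

The results have four limits. First, Theorem~\ref{thm:main} counts samples, not
gradient steps. Its inner problem is nonconvex, and we do not prove that a
gradient method reaches the tolerance. Theorems~\ref{thm:cert} and
\ref{thm:lower} do not depend on this assumption. Second, the upper bounds need
normalized states, exact sampling and a bounded Hamiltonian. They do not cover
the unnormalized networks of Ref.~\cite{chenxue} or the continuum setting of
Ref.~\cite{grohs}. Third, optimality is a worst-case statement at constant
overlap. The hard Hamiltonians are dense, and methods that exploit locality may
do better. Fourth, the constants are conservative and we have run no
simulations, so we make no claim about benchmark energies or running times.

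It remains to find the optimal dependence on the overlap $\gamma$, and to
identify architectures for which the inner problem can be solved efficiently.

\appendix
\section{Training parameters}\label{app}

Table~\ref{tab} lists the parameters of the pooled scheme, whose exact values
are given in Eq.~\eqref{eq:params}. They depend only on $W$, $\Delta$, $\gamma$,
$\varepsilon$, $p$ and $\ln|\F|$. The certificate~\eqref{eq:cert} is valid for
every $\rho\ge0$, $\beta>0$ and $M\ge1$ chosen before sampling.

\begin{table}[h]
\caption{Parameters of the pooled scheme.}\label{tab}
\begin{tabular}{c|l|c}
\hline
Symbol & Role & Order\\
\hline
$\alpha$ & weight of the newest network & $\gamma^2\Delta/W$\\
$4/\alpha$ & clip level & $W/(\gamma^2\Delta)$\\
$\beta$ & margin for sampling error & $\gamma^2\Delta$\\
$\tau$ & tolerance of the inner loop & $\varepsilon$\\
$M$ & new samples per epoch & $W\ell/\varepsilon$\\
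$T$ & number of epochs & $W\ln(W/\varepsilon)/(\gamma^4\Delta)$\\
$J$ & number of global phases & $\sqrt{\Delta/\varepsilon}$\\
\hline
\end{tabular}
\end{table}

\end{document}
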